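\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\norm}[1]{\|#1\|}
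\newcommand{\HS}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\Chern}{\operatorname{Ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Distance Between Mobility-Gapped Topological Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far apart two deterministic mobility-gapped insulators must be if their Chern numbers differ. For $N$ orbitals per site, a mobility gap $\Delta$, and a localization estimate with prefactor $C$ and rate $\mu$, the distance in operator norm is at least a constant times $|\Delta|\mu^2/(N\log^2(C/\mu))$ per unit of Chern number. For $\mu$ below a fixed constant this is optimal in all four parameters, logarithm included. We also show that continuity of the Chern number needs no uniform control of $\Delta$, but fails once the control of either $C$ or $\mu$ is dropped. The same results hold for the $\ZZ_2$ index.
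\end{abstract}

\section{Introduction}

When the Fermi energy lies in a spectral gap, the stability of the Chern number is quantitative: a perturbation cannot change it unless its norm reaches the distance from the Fermi energy to the spectrum. The plateaus of the integer quantum Hall effect belong instead to the \emph{mobility gap regime}, where the Fermi energy is surrounded by localized spectrum. There the Fermi projection does not depend continuously on the Hamiltonian, and it is not evident which energy scale replaces the gap.

For random ensembles, constancy of the invariants along deformations that preserve localization bounds goes back to \cite{BES}, and was developed in \cite{RSB,PSB} among others. Stoiber \cite{Stoiber} extended it to the strong invariants of all symmetry classes. These results concern disorder averages or the distribution of the index. They assume bounds that are uniform along the deformation, and they do not identify the size of the perturbations that the index tolerates.

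The study of a single mobility-gapped Hamiltonian began with Elgart, Graf and Schenker \cite{EGS}, who proved that its Chern number does not depend on the Fermi energy within the mobility gap. The $\ZZ_2$ analogue is in \cite{BSS}. Shapiro \cite{Shapiro} proved continuity in the Hamiltonian, for a metric $d_\ell$ whose topology is finer than the norm topology, on spaces of insulators whose mobility gap $\Delta$, localization prefactor $C$ and decay rate $\mu$ are all controlled uniformly. His estimate is of H\"older type, with an unspecified constant. He raised the question of whether the uniformity can be removed.

In this note we find the optimal form of that theorem and answer that question. We prove the Lipschitz estimate
\begin{align}\label{eq:intro}
|\Chern(H)-\Chern(H')|\leq \mathrm{const}\cdot\frac{N\xi^2}{|\Delta|}\,\norm{H-H'}\,,\qquad \xi:=\frac1\mu\log\frac C\mu\,,
\end{align}
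and we construct pairs of insulators, differing only by an on-site term, that saturate it up to a constant. So the role of the gap is played by $|\Delta|/(N\xi^2)$, the level spacing obtained by spreading the states of one localization area over $\Delta$. As for uniformity, the control of $\Delta$ can be removed, but neither that of $C$ nor that of $\mu$ can. Indeed, every finite-range insulator, once a trivial one is added to it, is the endpoint of a continuous path of trivial insulators with the same $\Delta$ and $\mu$.

Section~\ref{sec:insulators} sets up the definitions, states the theorems and proves their stability parts. Section~\ref{sec:examples} contains the constructions which show that these cannot be improved.

Several ideas come from earlier work. Averaging over the Fermi energy is taken from \cite{Shapiro}. That the index of a localized projection is determined in a finite region is the principle behind the use of the spectral localizer \cite{LSB} in \cite{Stoiber}. Our Proposition~\ref{prop:comparison} is a quantitative form of it, proved in the spirit of relative index theory \cite{GL}. The slow rotations in Section~\ref{sec:examples} are a two-dimensional variant of Berg's technique \cite{Berg}, and the pairing of opposite Chern bands in consecutive layers is a known device, see e.g.\ \cite{LNT}. For the classification of spectrally gapped insulators by path components, which we do not address, see \cite{CS}.

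\section{Deterministic insulators}\label{sec:insulators}

Let $\HH_N:=\ell^2(\ZZ^2)\otimes\CC^N$. The matrix elements $A_{xy}$ of an operator are $N\times N$ matrices, measured in operator norm. We write $\norm{x}$ for the $1$-norm and $|x|$ for the Euclidean norm on $\RR^2$, and $\HS{\cdot}$ for the Hilbert--Schmidt norm. An operator has \emph{range} $r$ if $A_{xy}=0$ for $\norm{x-y}>r$, and is \emph{on-site} if it has range $0$. Projections are orthogonal, and $Q^\perp:=1-Q$.

The local distance of \cite{Shapiro} is
\[
d_\ell(A,B):=\inf\{t>0:\ \norm{(A-B)_{xy}}\leq t\,\ee^{-\norm{x-y}/t}\text{ for all }x,y\}\,.
\]
By the Schur test, $\norm{A-B}\leq5d_\ell(A,B)$ whenever $d_\ell(A,B)\leq1$. If $A-B$ is on-site then $d_\ell(A,B)=\norm{A-B}$. A \emph{Hamiltonian} is a self-adjoint operator $H$ with $d_\ell(0,H)<\infty$. We put $P_E:=\chi_{(-\infty,E)}(H)$, and likewise $P'_E$ for $H'$. The Fermi energy is $0$.

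We fix an exponent $\nu>0$ throughout. For an open interval $\Delta$, let $B_1(\Delta)$ be the set of Borel functions $f$ with $|f|\leq1$ that are constant on each component of $\RR\setminus\Delta$.

\begin{defn}\label{def:insulator}
Let $\Delta\ni0$ be a bounded open interval, $C\geq3$ and $0<\mu\leq1$. The space $\II_N(\Delta,C,\mu)$ of \emph{insulators} consists of the Hamiltonians $H$ on $\HH_N$ whose eigenvalues in $\Delta$ have bounded multiplicity, and for which every $Q=f(H)$ with $f\in B_1(\Delta)$ obeys
\begin{align}\label{eq:loc}
\norm{Q_{xy}}\leq C(1+\norm{x})^\nu\ee^{-\mu\norm{x-y}}\qquad(x,y\in\ZZ^2)\,.
\end{align}
To these parameters we associate the length $\xi:=\mu^{-1}\log(C/\mu)\geq1$.
\end{defn}

The restrictions on $C$ and $\mu$ are normalizations, since \eqref{eq:loc} persists when $C$ is raised or $\mu$ is lowered.

\begin{rem}
This is the space of \cite{Shapiro}, with the weight $|a(x)|^{-1}$ used there fixed to be the polynomial weight of \cite{EGS}. Random operators in the dynamically localized regime satisfy \eqref{eq:loc} almost surely, for any $\nu>2$ and with a random $C$; see \cite{AG,EGS,Shapiro}. Remark~\ref{rem:literal} explains why the weight must be controlled pointwise.
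\end{rem}

\subsection{The integer quantum Hall effect}

Let $U$ be multiplication by $(x_1+\ii x_2)/|x|$, with $U(0):=1$. If $Q$ is a projection and $[U,Q]$ is compact, then $F_Q:=QUQ+Q^\perp$ is Fredholm, and we put $\cN(Q):=\ind F_Q$. This applies to every projection obeying \eqref{eq:loc}, as Lemma~\ref{lem:cutoff} will confirm. For an insulator, the Chern number given by the Kubo formula equals $\cN(P_0)$, up to a sign fixed by the orientation. See \cite{BES,ASS,AG}, and \cite[Appendix]{EGS} for the deterministic setting. We therefore work with
\[
\Chern(H):=\cN(P_0)\in\ZZ\,.
\]

Our main result identifies the distance between phases.

\begin{thm}\label{thm:distance}
There are constants $c_1,c_2,\mu_*>0$, depending only on $\nu$, such that the following holds for all $N,\Delta,C,\mu$.
\begin{enumerate}
\item[(a)] Any $H,H'\in\II_N(\Delta,C,\mu)$ satisfy
\[
\norm{H-H'}\geq c_1\,|\Chern(H)-\Chern(H')|\,\frac{|\Delta|}{N\xi^2}\,.
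\]
\item[(b)] Let $\mu\leq\mu_*$, and let $k$ be an integer with $1\leq k\leq N(\mu_*/\mu)^2$. Then there are $H,H'\in\II_N(\Delta,C,\mu)$ with $\Chern(H)=k$ and $\Chern(H')=0$, such that $H-H'$ is on-site and
\[
d_\ell(H,H')=\norm{H-H'}\leq c_2\,k\,\frac{|\Delta|}{N\xi^2}\,.
\]
\end{enumerate}
\end{thm}

The second theorem says which of the three parameters must be uniform for continuity alone.

\begin{thm}\label{thm:uniformity}\leavevmode
\begin{enumerate}
\item[(a)] Let $H_n\in\II_N(\Delta_n,C,\mu)$ and $H\in\II_N(\Delta,C,\mu)$, with arbitrary intervals $\Delta_n,\Delta\ni0$. If $H_n\to H$ strongly, then $\Chern(H_n)=\Chern(H)$ for all large $n$.
\item[(b)] For all $N$, $\Delta$ and $\mu\leq\mu_*$ there is a $d_\ell$-continuous path $(H_t)_{t\in[0,1]}$ of Hamiltonians of fixed finite range such that
\[
H_t\in\II_N(\Delta,C_t,\mu)\cap\II_N(\Delta,3,\mu_t)
\]
for some $C_t$ and $\mu_t$, while $\Chern(H_0)=1$ and $\Chern(H_t)=0$ for all $t>0$.
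\end{enumerate}
\end{thm}

We prove the two parts (a) here, and the two parts (b) in Section~\ref{sec:examples}. The Lipschitz bound comes from working with the \emph{square} of $P_E-P'_E$. Its energy integral is of first order in $H-H'$, and its trace over a region of size $\xi$ bounds the difference of the indices. The first of these facts requires no localization.

\begin{prop}\label{prop:average}
For bounded self-adjoint operators $H,H'$ and any vector $\vf$,
\[
\int_\RR\norm{(P_E-P'_E)\vf}^2\dif E\leq\frac4\pi\norm{H-H'}\norm{\vf}^2\,.
\]
\end{prop}
\begin{proof}
Let $\norm\vf=1$ and $\ve:=\norm{H-H'}$. The function $w(E):=(P_E-P'_E)\vf$ is bounded and vanishes outside $[-b,b]$, for any $b>\max(\norm H,\norm{H'})$. By the spectral theorem, $\int_{-b}^b\ee^{-\ii tE}P_E\dif E=(\ee^{-\ii tH}-\ee^{-\ii tb})/(\ii t)$. Hence
\[
\int_\RR\ee^{-\ii tE}w(E)\dif E=\frac{\ee^{-\ii tH}-\ee^{-\ii tH'}}{\ii t}\,\vf\,.
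\]
By Duhamel's formula this vector has norm at most $\min(\ve,2/|t|)$. Plancherel's theorem gives
\[
\int_\RR\norm{w(E)}^2\dif E\leq\frac1{2\pi}\int_\RR\min(\ve,2/|t|)^2\dif t=\frac{4\ve}{\pi}\,.\qedhere
\]
\end{proof}

The length $\xi$ enters through the cutoff function $\rho_R(x):=\min(1,\max(0,2-\norm x/R))$. A direct Schur test in the next lemma would lose powers of $\xi$. We avoid this by using \eqref{eq:loc} only at long distances, and the bound $\norm Q\leq1$ at short ones.

\begin{lem}\label{lem:cutoff}
For every $\delta>0$ there is $\kappa=\kappa(\nu,\delta)\geq1$ such that, if $\norm Q\leq1$ and $Q$ obeys \eqref{eq:loc}, then
\[
\norm{[\rho_R,Q]}\leq\delta\,,\qquad\norm{[U,Q](1-\rho_R)}\leq\delta\qquad(R\geq\kappa\xi)\,.
\]
In particular, $[U,Q]$ is compact.
\end{lem}
\begin{proof}
Write $\rho:=\rho_R$. We first check that each of the real functions $g=\rho$, $g=\operatorname{Re}U(1-\rho)$ and $g=\operatorname{Im}U(1-\rho)$ satisfies
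\begin{align}\label{eq:slow}
|g|\leq1\,,\qquad|g(x)-g(y)|\leq\frac{10\norm{x-y}}{R+\norm x}\,.
\end{align}
For $\rho$ this holds with $4$ in place of $10$. Indeed, if $\norm x\leq3R$ we use the Lipschitz constant $1/R$. If $\norm x>3R$, then $\rho(x)\neq\rho(y)$ forces $\norm{x-y}\geq\norm x-2R\geq(R+\norm x)/4$. For the other two functions there is an additional term $(1-\rho(x))|U(x)-U(y)|$. It vanishes unless $\norm x>R$, and is then at most $2|x-y|/|x|\leq6\norm{x-y}/(R+\norm x)$.

Fix $n\in\NN$ with $18/n\leq\delta$. Let $g_n:=\lfloor ng\rfloor/n$, and let $\chi_j$ be the indicator function of $\{g_n=j/n\}$. Then $\norm{[g-g_n,Q]}\leq2/n$, and
\[
[g_n,Q]=\sum_{i,j}\frac{i-j}{n}\,\chi_iQ\chi_j\,.
\]
The terms with $i-j=1$ have mutually orthogonal initial spaces and mutually orthogonal ranges, so their sum has norm at most $1/n$. The same holds for $i-j=-1$. The terms with $|i-j|\geq2$ involve only pairs $x,y$ with $|g(x)-g(y)|>1/n$, for which $\norm{x-y}>(R+\norm x)/(10n)$ by \eqref{eq:slow}. Adding up the norms of these matrix elements, we bound their contribution by
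\[
2C\ee^{-\frac{\mu R}{20n}}\sum_x(1+\norm x)^\nu\ee^{-\frac{\mu\norm x}{20n}}\sum_z\ee^{-\frac{\mu\norm z}{2}}
\leq c_{\nu,n}\,C\mu^{-\nu-4}\ee^{-\frac{\mu R}{20n}}
\leq c_{\nu,n}\Big(\frac C\mu\Big)^{\nu+4-\frac{\kappa}{20n}}\,.
\]
Since $C/\mu\geq3$, this is at most $2/n$ for a $\kappa$ that depends only on $\nu$ and $n$. Thus $\norm{[g,Q]}\leq6/n$. Both estimates now follow, the second because
\[
[U,Q](1-\rho)=[U(1-\rho),Q]+U[\rho,Q]\,.
\]
Finally, $[U,Q]$ is compact because $\rho$ has finite rank and $\delta$ is arbitrary.
\end{proof}

\begin{prop}\label{prop:comparison}
Let $Q,Q'$ be projections obeying \eqref{eq:loc}, and let $\rho:=\rho_R$ with $R=\kappa(\nu,\frac1{14})\xi$. Then
\[
|\cN(Q)-\cN(Q')|\leq72\,\HS{(Q-Q')\rho}^2\,.
\]
\end{prop}
\begin{proof}
Put $\delta:=1/14$, $F:=F_Q$, $F':=F_{Q'}$ and $Y:=(Q'-Q)\rho$. On $\HH_N\oplus\HH_N$ consider
\[
\cF:=\begin{pmatrix}F&-\rho\\ \rho&F'^*\end{pmatrix}\,,\qquad\text{so that}\qquad
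\cF^*\cF=\begin{pmatrix}F^*F+\rho^2&Z^*\\ Z&F'F'^*+\rho^2\end{pmatrix}
\]
with $Z:=F'\rho-\rho F$. As $\rho$ has finite rank,
\begin{align}\label{eq:index-kernel}
\cN(Q)-\cN(Q')=\ind\cF\leq\dim\ker\cF\,.
\end{align}

We begin with the diagonal entries. We have $F^*F=1-X^*X$, where $X:=Q^\perp UQ=Q^\perp[U,Q]$ is a contraction. For a unit vector $\psi$, Lemma~\ref{lem:cutoff} gives $\norm{X\psi}\leq\norm{\rho\psi}+\delta$, and hence $\norm{X\psi}^2\leq\norm{\rho\psi}^2+3\delta$. Therefore $F^*F+\rho^2\geq1-3\delta$. The same argument with $U^*$ and $Q'$ gives $F'F'^*+\rho^2\geq1-3\delta$, because $[U^*,Q']=-U^*[U,Q']U^*$ and $U$ commutes with $\rho$.

For the off-diagonal entry, use $F'-F=Q'U(Q'-Q)+(Q'-Q)UQ-(Q'-Q)$ to write $Z=Z_0+Z_1$ with
\[
Z_0:=Q'UY+YUQ-Y\,,\qquad Z_1:=(Q'-Q)U[Q,\rho]+[F,\rho]\,.
\]
Here $\HS{Z_0}\leq3\HS Y$. Also $\norm{Z_1}\leq4\delta$, since $\norm{Q'-Q}\leq1$ and $\norm{[F,\rho]}\leq3\delta$. Altogether,
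\[
\cF^*\cF\geq1-7\delta+\mathcal Z=\tfrac12+\mathcal Z\,,\qquad\mathcal Z:=\begin{pmatrix}0&Z_0^*\\Z_0&0\end{pmatrix}\,.
\]
So every unit vector $\psi\in\ker\cF$ has $\norm{\mathcal Z\psi}\geq1/2$. Summing over an orthonormal basis of the kernel yields
\begin{align}\label{eq:kernel}
\dim\ker\cF\leq4\HS{\mathcal Z}^2=8\HS{Z_0}^2\leq72\HS Y^2\,.
\end{align}
Combine this with \eqref{eq:index-kernel}, and then exchange $Q$ and $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniformity}(a)]
Let $Q_n:=\chi_{(-\infty,0)}(H_n)$. It suffices to show that every subsequence has a further subsequence along which $\cN(Q_n)=\Chern(H)$. By a diagonal argument we may assume that all matrix elements of $Q_n$ converge. By \eqref{eq:loc} and dominated convergence, each column then converges in $\ell^2$. Hence $Q_n$ converges strongly to a projection $Q$, which obeys \eqref{eq:loc}. Since $\rho$ has finite rank, Proposition~\ref{prop:comparison} shows that $\cN(Q_n)=\cN(Q)$ for large $n$.

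Let $f_\pm(\lambda):=\max(\pm\lambda,0)$. The $H_n$ are uniformly bounded, so $f_\pm(H_n)\to f_\pm(H)$ strongly. Passing to the limit in $Q_nf_-(H_n)=f_-(H_n)$ and $Q_nf_+(H_n)=0$, we find
\[
\chi_{(-\infty,0)}(H)\leq Q\leq\chi_{(-\infty,0]}(H)\,.
\]
As $\ker H$ is finite-dimensional, $Q-P_0$ has finite rank, and so $\cN(Q)=\Chern(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}(a)]
For $E\in\Delta$ we have $H-E\in\II_N(\Delta-E,C,\mu)$. By Theorem~\ref{thm:uniformity}(a), the map $E\mapsto\cN(P_E)$ is continuous on $\Delta$, hence constant. (This is the plateau property of \cite{EGS}.) The same holds for $H'$. Now apply Proposition~\ref{prop:comparison} at each energy, and then Proposition~\ref{prop:average} to each column of $\rho$:
\[
|\Delta|\,|\Chern(H)-\Chern(H')|\leq72\int_\Delta\HS{(P_E-P'_E)\rho}^2\dif E\leq\frac{288}{\pi}\norm{H-H'}\tr\rho^2\,.
\]
Finally, $\tr\rho^2\leq N(4R+1)^2\leq25\kappa^2N\xi^2$.
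\end{proof}

In contrast to the arguments of \cite{PSB,Shapiro}, no Green's function was estimated. The bound \eqref{eq:loc} was needed only for the Fermi projections, and neither the size nor the locality of $H$ and $H'$ enters the constants.

No trace formula was used either, so the proofs also cover time-reversal invariant systems, to which the method of \cite{Shapiro} does not apply. Let $N$ be even, and define $\Theta(\psi,\vf):=(-\bar\vf,\bar\psi)$ on $\HH_N=\HH_{N/2}\oplus\HH_{N/2}$. If $Q$ commutes with $\Theta$ then $\Theta F_Q\Theta^{-1}=F_Q^*$, and the $\ZZ_2$ index of $Q$ is $\cN_2(Q):=\dim\ker F_Q\bmod2\in\{0,1\}$. We use the following fact \cite{AS,SB}: for any anti-unitary $\Theta$ with $\Theta^2=-1$, the parity of $\dim\ker F$ is locally constant in norm on the Fredholm operators satisfying $\Theta F\Theta^{-1}=F^*$.

\begin{cor}
Theorems~\ref{thm:distance} and \ref{thm:uniformity} hold for insulators commuting with $\Theta$, with $\cN_2(P_0)$ in place of $\Chern(H)$. In Theorem~\ref{thm:distance}(b) one takes $k=1$ and doubles $c_2$.
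\end{cor}
\begin{proof}
In the proof of Proposition~\ref{prop:comparison}, conjugation by $\Theta\oplus(-\Theta)$ takes $\cF$ to $\cF^*$, and this remains true when $\rho$ is replaced by $t\rho$ with $0\leq t\leq1$. Since $\dim\ker F'^*=\dim\ker F'$, it follows that $\dim\ker\cF\equiv\cN_2(Q)+\cN_2(Q')$ modulo $2$. By \eqref{eq:kernel}, Proposition~\ref{prop:comparison} holds for $\cN_2$. The proofs of the two parts (a) then apply unchanged.

For the parts (b), take the examples on $\HH_{N/2}$ and replace each $H$ by $H\oplus\bar H$, which commutes with $\Theta$. The operator $F_{\bar Q}$ is the complex conjugate of $F_Q^*$, so $\cN_2(Q\oplus\bar Q)\equiv\cN(Q)$ modulo $2$.
\end{proof}

\section{Necessity of the localization bounds}\label{sec:examples}

Both constructions rest on one observation: a Chern insulator together with a family of finite systems is almost unitarily equivalent to another family of finite systems.

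Call a bounded self-adjoint operator $B$ on $\HH_n$ \emph{cellular} if the standard basis $(\delta_x\otimes e_i)$ can be partitioned into finite sets, the \emph{cells}, each of which spans an invariant subspace. The diameter of a cell is that of its set of sites.

\begin{lem}\label{lem:cellular}
Let $B$ be cellular.
\begin{enumerate}
\item[(i)] If the cells that meet the site $x$ have diameter at most $r(x)$, then $\norm{f(B)_{xy}}\leq\ee^{\mu(r(x)-\norm{x-y})}$ for all $\mu>0$ and all Borel functions $f$ with $|f|\leq1$.
\item[(ii)] If $Q$ is a spectral projection of $B$ and $[U,Q]$ is compact, then $\cN(Q)=0$.
\item[(iii)] There is a real diagonal operator $v$, of arbitrarily small norm and vanishing at infinity, such that all eigenvalues of $B+v$ are simple.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The left side is at most $1$, and vanishes for $\norm{x-y}>r(x)$.

(ii) The operator $F_Q$ is a direct sum of finite square matrices, so $\dim\ker F_Q=\dim\ker F_Q^*$.

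(iii) Enumerate the cells. On the $j$-th cell we ask for simple eigenvalues that differ from the finitely many already fixed. This is the non-vanishing of a polynomial in the entries of $v$. The polynomial is not identically zero, as one sees by taking large, widely spaced entries. So, given $\ve>0$, the condition can be met with entries smaller than $\ve/j$.
\end{proof}

The geometric input is a pointwise identity between matrix functions. For $j\in\{0,1\}^2$, the \emph{tiles of colour $j$} are the squares $j+2z+[-1,1)^2$ with $z\in\ZZ^2$. For each colour they partition $\RR^2$. Call a function on $\RR^2$ \emph{confined} if, for some colour, it vanishes within distance $1/4$ of the boundaries of all tiles of that colour.

\begin{lem}\label{lem:rotation}
There are Lipschitz functions $D,M_+,M_-$ from $\RR^2$ to the $8\times8$ matrices, with $D$ unitary and $M_\pm$ diagonal with entries in $[0,1]$, such that
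\begin{align}\label{eq:intertwine}
DM_+=M_-D\,.
\end{align}
The first diagonal entry of $M_+$ is identically $1$. All other entries of $M_+$, and all entries of $M_-$, are confined.
\end{lem}
\begin{proof}
Let $u_j$ be the distance to the boundaries of the tiles of colour $j$. Then $\max_ju_j\geq1/2$ everywhere. The functions
\[
\vf_j:=\frac{(u_j-\frac38)_+}{\big(\sum_i(u_i-\frac38)_+^2\big)^{1/2}}\,,\qquad m_j:=\min\big(1,8(u_j-\tfrac14)_+\big)
\]
are therefore Lipschitz. We have $\sum_j\vf_j^2=1$, each $m_j$ is confined, and $m_j=1$ wherever $\vf_j\neq0$.

The exterior algebra of $\CC^4$ has a basis $(e_I)$ indexed by the sets $I$ of colours. Let $\gamma_j$ be the sum of the $j$-th creation and annihilation operators. The $\gamma_j$ are anticommuting self-adjoint unitaries, and $\gamma_je_I=\pm e_{I\triangle\{j\}}$. Hence $\sum_j\vf_j\gamma_j$ is a unitary which exchanges the even and odd parts, each of dimension $8$.

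Let $Me_I:=m_Ie_I$, where $m_I:=\prod_{j\in I}m_j$. Since $\vf_jm_I=\vf_jm_{I\triangle\{j\}}$, the matrix $M$ commutes with $\sum_j\vf_j\gamma_j$. Take for $D$ the block of this unitary that maps the even part to the odd part, and for $M_+$ and $M_-$ the even and odd blocks of $M$. Finally, $m_\emptyset=1$, and every other $m_I$ is confined.
\end{proof}

We fix a translation invariant, spectrally gapped Hamiltonian $h$ on $\HH_2$ of range $1$ with $\Chern(h)=1$, for instance the model of \cite{QWZ}. Let $\Pi:=\chi_{(0,\infty)}(h)$, so that $\cN(\Pi^\perp)=1$. We measure locality by
\[
\norm A_\beta:=\max\Big(\sup_x\sum_y\norm{A_{xy}}\ee^{\beta\norm{x-y}}\,,\ \sup_y\sum_x\norm{A_{xy}}\ee^{\beta\norm{x-y}}\Big)\,.
\]
This is a Banach $*$-algebra norm. It dominates the operator norm, and is unchanged by tensoring with an identity matrix. The matrix elements of $\Pi$ decay exponentially, so we can fix $\beta\in(0,1]$ with $\norm\Pi_{2\beta}<\infty$.

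\begin{lem}\label{lem:conjugation}
Let $W$ be unitary with $\norm W_\beta<\infty$. If $\norm{A_{xy}}\leq T\ee^{-\beta\norm{x-y}}$ for all $x,y$, then the same holds for $WAW^*$ with $T\norm W_\beta^2$ in place of $T$. If $Q$ is a projection and $[U,Q]$ is compact, then $\cN(WQW^*)=\cN(Q)$.
\end{lem}
\begin{proof}
The first claim follows from the triangle inequality. For the second, $[U,W]$ is compact by Lemma~\ref{lem:cutoff}, and hence so are $[U,WQW^*]$ and $F_{WQW^*}-WF_QW^*$.
\end{proof}

\subsection{Distinct phases at the minimal distance}

We first work with the energy interval $(0,1)$.

\begin{prop}\label{prop:core}
There are absolute constants $c,L_0$ such that, for every integer $K\geq1$ and every real $L\geq L_0$, there are Hamiltonians $H,H'$ on $\HH_{32K}$ with the following properties.
\begin{enumerate}
\item[(i)] $H-H'$ is on-site, and $\norm{H-H'}\leq c/(KL^2)$.
\item[(ii)] The eigenvalues of $H$ and of $H'$ in $(0,1)$ are simple, and for all $f\in B_1((0,1))$,
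\[
\norm{f(H)_{xy}},\ \norm{f(H')_{xy}}\leq c\,\ee^{\beta(4L-\norm{x-y})}\qquad(x,y\in\ZZ^2)\,.
\]
\item[(iii)] $\cN(P_E)=1$ and $\cN(P'_E)=0$ for all $E\in(0,1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Throughout the proof, $O(\cdot)$ refers to the norm $\norm\cdot_\beta$, with constants independent of $K$ and $L$. Tensor factors of the identity are suppressed.

\medskip\noindent\emph{Step 1: the factor $L^{-2}$.}
Let $D$ and $M_\pm$ act on $\HH_2\otimes\CC^8$ as on-site operators, through their values at $x/L$. If $f$ is one of $D,D^*,M_\pm$, then
\[
[\Pi,f]_{xy}=\Pi_{xy}\otimes\big(f(y/L)-f(x/L)\big)\,.
\]
Since $f$ is Lipschitz and $\norm\Pi_{2\beta}<\infty$, we get $[\Pi,f]=O(L^{-1})$. For two such functions $f,g$ it follows that
\begin{align}\label{eq:toeplitz}
\Pi fg\Pi-\Pi f\Pi g\Pi=[\Pi,f]\,\Pi^\perp\,[g,\Pi]=O(L^{-2})\,,
\end{align}
and the same holds with $\Pi$ and $\Pi^\perp$ exchanged.

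Put $\tilde D:=\Pi D\Pi+\Pi^\perp D\Pi^\perp$. By \eqref{eq:toeplitz}, both $\tilde D^*\tilde D$ and $\tilde D\tilde D^*$ equal $1+O(L^{-2})$. For large $L$, the operator $W_1:=\tilde D(\tilde D^*\tilde D)^{-1/2}$ is therefore unitary, and $W_1=\tilde D+O(L^{-2})=O(1)$ by the binomial series. From \eqref{eq:toeplitz} and \eqref{eq:intertwine} we obtain
\[
W_1\,\Pi M_+\Pi=\Pi DM_+\Pi+O(L^{-2})=\Pi M_-D\Pi+O(L^{-2})=\Pi M_-\Pi\,W_1+O(L^{-2})\,.
\]

Each of $\Pi M_\pm\Pi$ is a direct sum of eight operators $\Pi m\Pi$ on $\HH_2$. One of these sixteen operators is $\Pi$ itself, and in the others $m$ is confined. For confined $m$, dilate the tiles of the relevant colour by $L$, and delete the matrix elements of $\Pi m\Pi$ between different tiles. What remains is cellular, with cells of diameter at most $4L$. If a deleted term $\Pi_{xz}m(z/L)\Pi_{zy}$ is non-zero, then $x$ or $y$ lies outside the tile of $z$, so $\norm{x-z}+\norm{z-y}\geq L/4$. The deleted part therefore has $\norm\cdot_\beta$-norm at most $\norm\Pi_{2\beta}^2\ee^{-\beta L/4}$. We have found cellular operators $B_\pm=O(1)$ such that
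\begin{align}\label{eq:step1}
\Pi\oplus B_+=W_1^*B_-W_1+O(L^{-2})\,.
\end{align}

\medskip\noindent\emph{Step 2: the factor $K^{-1}$.}
On $\CC^K$, with basis $e_0,\dots,e_{K-1}$, let $Je_j:=je_j$ and $Se_j:=e_{j+1\bmod K}$. Tensor \eqref{eq:step1} with $\CC^K$, add $J$, and divide by $K$:
\begin{align}\label{eq:stack}
\frac{J+\Pi}K\oplus\frac{J+B_+}K=W_1^*\,\frac{J+B_-}K\,W_1+O(K^{-1}L^{-2})\,.
\end{align}
The unitary $W_2:=\Pi\otimes S+\Pi^\perp\otimes1$ is $O(1)$. Let $p_0$ be the projection onto $e_0$. Since $S(J+1)S^*=J+Kp_0$, we have
\[
W_2\,\frac{J+\Pi}K\,W_2^*=\Pi\otimes p_0+\frac JK=\Pi\oplus\frac1K\oplus\dots\oplus\frac{K-1}K\,.
\]
Conjugate \eqref{eq:stack} by $W_2\oplus1$, and put $W:=(W_2\oplus1)W_1^*=O(1)$. We obtain operators
\[
A:=\Pi\oplus B\,,\qquad A':=WB'W^*\,,\qquad A'-A=O(K^{-1}L^{-2})
\]
on $\HH_{16K}$, where $B,B'=O(1)$ are cellular with cells of diameter at most $4L$. By Lemma~\ref{lem:cellular}(iii) we may assume that $B$ and $B'$ have simple eigenvalues. The spectrum of $\Pi$ is $\{0,1\}$, and its spectral projection below any $E\in(0,1)$ is $\Pi^\perp$. Lemmas~\ref{lem:cellular} and \ref{lem:conjugation} now show that the pair $A,A'$ has properties (ii) and (iii).

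\medskip\noindent\emph{Step 3: making the difference on-site.}
Let $V:=A'-A$. Choose $\ve$, a constant multiple of $K^{-1}L^{-2}$, with $\norm V_\beta\leq\ve/2$. Enlarging $L_0$, we may assume that $\ve\leq1$. Define a number $\theta$ and self-adjoint operators $\alpha,\Gamma$ by
\[
\theta:=\frac{\ve}{4\norm{A'}+12}\,,\qquad\alpha:=\theta+\arcsin\Big(\frac{\cos\theta}{\ve}V\Big)\,,\qquad\Gamma:=\ve\cos\alpha\,.
\]
The power series of $\arcsin$ gives $\norm\alpha_\beta\leq\theta+\pi/6<\pi/3$, so $\Gamma\geq\ve/2$. Expanding $\sin(\alpha-\theta)$ gives
\begin{align}\label{eq:angle}
\ve\sin\alpha=V+\Gamma\tan\theta\,.
\end{align}
We add a second copy of $\HH_{16K}$, which carries the operators
\[
G:=A'+\Gamma\cot\theta+\ve\sin\alpha\,,\qquad G':=A'+\frac{\Gamma}{\cos\theta\sin\theta}\,.
\]
Both are $O(1)$. Both are bounded below by $2$, because $(\cos\theta\sin\theta)^{-1}\geq\cot\theta\geq1/(2\theta)$.

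Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices acting on the two copies. Then
\[
\ee^{-\ii\theta\sigma_2}(A'\oplus G')\ee^{\ii\theta\sigma_2}=\begin{pmatrix}A'+\Gamma\tan\theta&-\Gamma\\-\Gamma&A'+\Gamma\cot\theta\end{pmatrix}\,.
\]
With \eqref{eq:angle} and the unitary $W_3:=\ee^{\ii\alpha\otimes\sigma_2/2}=O(1)$, this yields
\[
A\oplus G-\ee^{-\ii\theta\sigma_2}(A'\oplus G')\ee^{\ii\theta\sigma_2}=\ve(\sigma_1\cos\alpha-\sigma_3\sin\alpha)=\ve\,W_3^*\sigma_1W_3\,.
\]
Hence the Hamiltonians
\[
H:=W_3(A\oplus G)W_3^*\,,\qquad H':=W_3\ee^{-\ii\theta\sigma_2}(A'\oplus G')\ee^{\ii\theta\sigma_2}W_3^*
\]
satisfy $H-H'=\ve\sigma_1$, which is (i). Since $G,G'\geq2$, the operators $f(G)$ and $f(G')$ are scalars for $f\in B_1((0,1))$, and the second copy contributes no spectrum below $1$. So $H,H'$ inherit (ii) and (iii) from $A,A'$ by Lemma~\ref{lem:conjugation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}(b)]
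We require $\mu_*\leq\beta/12$, and set
\[
b:=\Big\lfloor\frac\beta\mu\Big\rfloor\geq\frac{\beta}{2\mu}\,,\qquad K:=\Big\lfloor\frac{Nb^2}{32k}\Big\rfloor\,,\qquad L:=\frac1{4\beta}\log(C\mu^{-\nu/2})\,.
\]
Then $Nb^2\geq36N(\mu_*/\mu)^2\geq32k$, so $K\geq1$ and $K\geq Nb^2/(64k)$. Also $L\geq L_0$ if $\mu_*$ is small enough in terms of $\nu$. Take the direct sum of $k$ copies of each of the two Hamiltonians of Proposition~\ref{prop:core}. These sums have $32Kk\leq Nb^2$ orbitals per site, and indices $k$ and $0$.

We transfer them to $\HH_N$. Assign the orbitals at $x$ injectively to orbitals of $\HH_N$ over the square
\[
bx\pm(b,0)+\{0,\dots,b-1\}^2\,,
\]
with the sign $+$ if $x_1\geq0$ and $-$ otherwise. These squares are disjoint. Every unused orbital is left decoupled, with energy $2$. Call the resulting Hamiltonians $H$ and $H'$.

The squares assigned to the points $x$ lie at bounded distance from $bx$, so the relabelling changes $U$ by a compact operator and preserves the indices. To keep the difference on-site, we first diagonalize the constant matrix $\ve\sigma_1$ by a constant change of orbital basis, which affects none of the properties in Proposition~\ref{prop:core}. The difference is then diagonal, and it stays diagonal under the relabelling.

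Next we verify \eqref{eq:loc} for $f(H)_{XY}$, where $f\in B_1((0,1))$; the argument for $H'$ is the same. For $X=Y$ the bound is trivial. For $X\neq Y$ the matrix element vanishes unless $X$ and $Y$ lie in the squares of some $x$ and $y$. In that case $\norm X\geq b$ and $\norm{X-Y}\leq b(\norm{x-y}+4)$. As $\mu b\leq\beta$, Proposition~\ref{prop:core}(ii) gives
\[
\norm{f(H)_{XY}}\leq c\,\ee^{4\beta}\,C\mu^{-\nu/2}\,\ee^{-\mu\norm{X-Y}}\,.
\]
If $\mu_*$ is small enough in terms of $\nu$, then $c\,\ee^{4\beta}\mu^{-\nu/2}\leq(\beta/(2\mu))^\nu\leq(1+\norm X)^\nu$, and \eqref{eq:loc} follows.

Finally, apply to $H$ and $H'$ the increasing affine map that takes $(0,1)$ onto $\Delta$. The resulting operators lie in $\II_N(\Delta,C,\mu)$, with multiplicities at most $k$ in $\Delta$, and have Chern numbers $k$ and $0$. Their distance is at most
\[
\frac{c\,|\Delta|}{KL^2}\leq\frac{64c\,k|\Delta|}{N(bL)^2}\,.
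\]
Since $bL\geq\frac18\min(1,\nu/2)\,\xi$, this is the claimed bound.
\end{proof}

\subsection{A continuous path along which the Chern number jumps}

We now let the scale $L$ grow slowly with the distance from the origin. The error becomes a compact operator, which can be removed from the outside inwards.

\begin{prop}\label{prop:path}
Let $H\in\II_n(\Delta,C,\mu)$ have finite range $r_0\geq1$. Then there is a $d_\ell$-continuous path $H_t\in\II_{8n}(\Delta,C_t,\mu)$, $t\in[0,1]$, of Hamiltonians of range $r_0$, such that $H_0=H\oplus B$ with $B$ cellular, and
\[
\Chern(H_0)=\Chern(H)\,,\qquad\Chern(H_t)=0\quad(0<t\leq1)\,.
\]
\end{prop}
\begin{proof}
Call a cellular Hamiltonian \emph{tame} if its eigenvalues have bounded multiplicity and the cells that meet $x$ have diameter $o(\log\norm x)$ as $x\to\infty$. Since $\nu>0$, Lemma~\ref{lem:cellular} shows that a tame Hamiltonian is an insulator with the given $\Delta$ and $\mu$ and some prefactor, and that its Chern number is $0$.

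Let $\lambda(u):=5r_0\sqrt{\log(3+u)}$, and consider the radial bijection $\Psi(s):=\lambda(|s|)s$ of $\RR^2$. Its Jacobian at a point with $|s|=u$ is symmetric, with eigenvalues $\lambda(u)$ and $\lambda(u)+u\lambda'(u)$, both in $[\lambda(u),2\lambda(u)]$. Write $s(x):=\Psi^{-1}(x)$, and note that $|s(x)|\leq|x|$. We draw two conclusions.
\begin{itemize}
\item If $\norm{x-y}\leq r_0$, then $|s(x)-s(y)|\leq1/5$, and $|s(x)-s(y)|\to0$ as $x\to\infty$.
\item The image under $\Psi$ of a tile containing $s(x)$ has diameter $O(\sqrt{\log\norm x})$ as $x\to\infty$.
\end{itemize}

Let $D$ and $M_\pm$ act on $\HH_n\otimes\CC^8$ as on-site operators, through their values at $s(x)$. If $m$ is a confined entry and $(mHm)_{xy}\neq0$, then $s(x)$ and $s(y)$ lie in the same tile of the relevant colour, because $1/5<1/4$. Thus
\[
M_+HM_+=H\oplus B_+\,,\qquad M_-HM_-=B_-\,,
\]
where $B_\pm$ are cellular, of range $r_0$, with cells of diameter $O(\sqrt{\log\norm x})$. By Lemma~\ref{lem:cellular}(iii), adding diagonal operators that vanish at infinity turns $B_+$ and $B_-$ into tame operators $B$ and $B'$ with simple eigenvalues.

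Let $V:=D(H\oplus B)D^*-B'$. By \eqref{eq:intertwine}, $V$ equals $M_-(DHD^*-H)M_-$ plus an on-site term that vanishes at infinity. Moreover,
\[
(DHD^*-H)_{xy}=H_{xy}\otimes\big(D(s(x))D(s(y))^*-1\big)\,.
\]
Hence $V$ has range $r_0$, and $\sup_y\norm{V_{xy}}\to0$ as $x\to\infty$. With the convention $\rho_{1/0}:=1$, define
\[
H_t:=D^*\big(B'+\rho_{1/t}V\rho_{1/t}\big)D\qquad(0\leq t\leq1)\,.
\]

The map $t\mapsto\rho_{1/t}(x)$ is continuous on $[0,1]$ for each $x$, and $V$ vanishes at infinity. So the matrix elements of $H_t$ are continuous in $t$, uniformly in $x$ and $y$. As the range is fixed, the path is $d_\ell$-continuous.

At $t=0$ we have $H_0=H\oplus B$, an insulator with Chern number $\Chern(H)$. For $t>0$, the operator $DH_tD^*$ differs from $B'$ in finitely many matrix elements. Merging finitely many cells into one, we see that it is tame. Conjugation by the on-site unitary $D$ preserves the norms of matrix elements and fixes $U$. So $H_t\in\II_{8n}(\Delta,C_t,\mu)$ for some $C_t$, and $\Chern(H_t)=0$.
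\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniformity}(b)]
A large positive multiple of $h$ has no spectrum in $\overline\Delta$, and so lies in $\II_2(\Delta,C,\beta)$ for some $C$. Proposition~\ref{prop:path} provides a path on $\HH_{16}$ with rate $\beta$ and the required Chern numbers. Transfer it to $\HH_N$ by placing the $16$ orbitals at $x$ on the $16$ sites of $4x+\{0,1,2,3\}^2$, and give all unused orbitals a fixed energy above $\Delta$. As before, this preserves the Chern numbers. The path remains $d_\ell$-continuous and of fixed finite range, and its rate is now $\beta/4\geq\mu$. Thus $H_t\in\II_N(\Delta,C_t,\mu)$ for some $C_t\geq3$.

The left side of \eqref{eq:loc} is at most $1$, so the bound remains true when its right side is raised to the power $\tau:=\log3/\log C_t\in(0,1]$. Hence also $H_t\in\II_N(\Delta,3,\tau\mu)$.
\end{proof}

\begin{rem}\label{rem:literal}
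In \cite{Shapiro} the localization bound is written as $C|a(x)|^{-1}\ee^{-\mu\norm{x-y}}$, and uniformity of the prefactor is expressed by $C\leq C_0$ and $\norm a_{\ell^1}\leq\norm{a_0}_{\ell^1}$. Taken literally, this does not bound the prefactor, since $a$ may be multiplied by a small constant. With $\nu=3$ and $a_t(x):=\eta_t(1+\norm x)^{-3}$ for small $\eta_t>0$, the whole path of Theorem~\ref{thm:uniformity}(b) lies in one such space, and the Chern number is discontinuous there. The continuity theorem of \cite{Shapiro} must therefore be read with a weight that is controlled pointwise, as in Definition~\ref{def:insulator}. This agrees with the stated purpose of the uniformity assumption there.
\end{rem}

\begin{rem}
The operators of this section are built for the purpose. They determine what can be true of deterministic insulators in general. We have not decided whether a typical sample of a given random model is a point of discontinuity of the Chern number when no uniform bounds are imposed.
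\end{rem}

\end{document}
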